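# Toric contact cycles are tautological: a short proof by cheapest flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Molcho–Ranganathan and Holmes–Schwarz that toric contact cycles lie in the tautological Chow ring of $\overline M_{g,n}$. A shortest-path lemma exhibits the cycle as a top Chern class on any boundary blowup that principalizes certain explicit monomial ideals. An induction, adding one marked point at each step, shows that its pushforward is tautological. The proof uses no Gromov–Witten theory, compactified Jacobians, stability conditions, semistable reduction or logarithmic Chow rings.

## 1. Introduction

We work over an algebraically closed field of characteristic zero, with rational Chow groups. Let $2g-2+n>0$, and let $A=(a^1,\dots,a^r)$ be vectors in $\mathbb Z^n$, each with sum zero. The *toric contact cycle* $\mathrm{TC}_g(A)\in \mathrm{CH}^{rg}(\overline M_{g,n})$ is the virtual class of curves that map to an $r$-dimensional toric variety with contact orders $A$. Its definition is recalled in §2.

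**Theorem** ([MR, Theorem A], [HS]). *For all $g,n,r$ and $A$, the class $\mathrm{TC}_g(A)$ lies in the tautological ring $R^*(\overline M_{g,n})$.*

### Earlier proofs

The case $r=1$ is due to Faber and Pandharipande [FP]. Molcho and Ranganathan [MR] deduce the general case from [FP], using the gluing formula, Fulton's blowup formula, Aluffi's Segre class formula and weak factorization. Holmes and Schwarz [HS] deduce it from the universal Pixton formula [BHPSS], which also underlies the explicit formula of [HMPPS]. These proofs all rest on virtual localization.

The simplest proofs I know are those of Molcho [Mo] and Chiodo–Holmes [CH]. They avoid localization and have three steps.

1. Choose a small generic stability condition, and resolve the Abel–Jacobi section into the corresponding compactified Jacobian [KP, AP, HMPPS].
2. Express the logarithmic double ramification cycle as $c_g(-R\pi_*L)$ by the Thom–Porteous formula (see also [PRZ]).
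3. Apply Grothendieck–Riemann–Roch and control the result in a logarithmic tautological ring. For this, [Mo] uses semistable reduction and a system of tautological rings on all normalized strata, while [CH] proves a Mumford formula on the Picard stack.

The recent $K$-theoretic work [ACH] also passes through compactified Jacobians. Johnston [Jo] recovers the theorem within punctured Gromov–Witten theory, adapting [Mo].

### What is new

The theorem is not new, and I keep the idea of step 2. Steps 1 and 3, which carry the machinery, are replaced by direct arguments.

* **Step 1 becomes a shortest-path lemma (§§3–4).** Each vector $a$ gives an explicit monomial ideal $I_a$ on $\overline M_{g,n}$. Once $I_a$ is invertible, the required twist of $\mathcal O(\sum a_jp_j)$ is written down separately over each boundary divisor, with no choices.
* **Step 3 becomes an induction on the number of Chern character factors (§6).** Each factor is traded for one more marked point. Only the usual tautological rings occur.

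Potentials given by shortest paths are a standard tool for minimum cost flows [AMO]. The link between quadratic minimization on graphs and limits of line bundles goes back to Oda and Seshadri [OS]. Inequality (4) below is the degree zero case of Caporaso's basic inequality [Ca]. Lemma 1 is essentially in [Ho, MW], and Lemma 5 is in [MPS]. Both are proved here.

### Standard facts used

If a stack $X$ contains $M_{g,N}$ as a dense open substack, call $M_{g,N}$ its *interior* and the complement its *boundary* $\partial X$. An ideal on $X$ is *monomial* if it is étale locally generated by functions invertible on the interior. Monomial ideals pull back to monomial ideals along maps that preserve interiors.

Suppose $X$ is smooth and $\partial X$ has normal crossings. A *boundary blowup* is a blowup along a smooth centre that is étale locally an intersection of branches of $\partial X$. A *model* of $\overline M_{g,N}$ is a composite of boundary blowups $\rho_X:X\to\overline M_{g,N}$ such that the components of $\partial X$ are smooth.

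Besides basic intersection theory [Fu], we use the following.

* **(S1)** The tautological rings are graded and contain the $\psi$ and $\lambda$ classes. They are preserved by gluing pushforwards and by forgetful pushforwards and pullbacks [FP, GP, Mu].
* **(S2)** On a smooth $X$ with normal crossings boundary, a sequence of boundary blowups makes the boundary components smooth and any finite set of monomial ideals invertible. This is barycentric subdivision followed by the algorithm of [Go].
* **(S3)** Normal toric singularities are rational: $Rb_*\mathcal O=\mathcal O$ for any resolution $b$ [CLS, §11.4].
* **(S4)** Grothendieck–Riemann–Roch holds for representable projective morphisms of smooth quotient stacks [EG].

## 2. The cycle

Let $\Gamma$ be the dual graph of a pointed nodal curve. Write $h:v\to v'$ for an oriented edge and $\bar h$ for its reverse. A *flow* is a function $u$ from oriented edges to $\frac12\mathbb Z$ with $u(\bar h)=-u(h)$. Its divergence is
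$$\operatorname{div}u(v)=\sum_{h\text{ starting at }v}u(h).$$
For $a\in\mathbb Z^n$ of sum zero, put $D_a=a_1p_1+\dots+a_np_n$, and let $a(v)$ be the degree of $D_a$ on the component $v$.

Edge lengths $\ell$ are *$a$-balanced* if there are an integer-valued flow $w$ and a function $x$ on the vertices such that
$$\operatorname{div}w=a,\qquad x(v')-x(v)=\ell(h)w(h)\quad\text{for all }h:v\to v'. \tag{1}$$

A *trait* will mean a map from the spectrum of a complete discrete valuation ring with algebraically closed residue field, sending the generic point to $M_{g,n}$. The dual graph of its special fibre has edge lengths: a node $yz=t^{\ell}$ has length $\ell$. Call the trait *$a$-balanced* if these lengths are.

Let $J\to\overline M_{g,n}$ be the Jacobian of line bundles of multidegree zero. It is smooth and separated of relative dimension $g$ [BLR, §9.4]. Let $J^r$ be its fibre power, with zero section $0$. The bundles $\mathcal O(D_{a^i})$ define a section $\sigma:M_{g,n}\to J^r$.

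Consider integral separated Deligne–Mumford stacks $T$ of finite type, with a map $T\to\overline M_{g,n}$ that is an isomorphism over $M_{g,n}$, such that:

* **(a)** $\sigma$ extends to a map $\sigma_T:T\to J^r$ over $\overline M_{g,n}$;
* **(b)** every trait in $\overline M_{g,n}$ that is $a^i$-balanced for all $i$ lifts to $T$ after a finite extension.

In [MR, §4], $T$ is the toroidal stack $t\mathsf{TC}_g$ attached to the subcomplex of tropical curves that are $a^i$-balanced for all $i$. It satisfies (a) and (b) by construction. The cycle $\mathrm{TC}_g(A)$ is *defined* there as the pushforward to $\overline M_{g,n}$ of the refined Gysin class $0^![T]\in\mathrm{CH}_*(\sigma_T^{-1}(0))$.

**Lemma 1.** *For every $T$ satisfying (a) and (b), the map $\sigma_T$ is proper and $0^![T]$ pushes forward to $\mathrm{TC}_g(A)$.*

*Proof.* Since $M_{g,n}$ is dense in $T$, it suffices to check the valuative criterion on traits in the above sense [DM, 4.19]. Consider a trait in $J^r$ that is generically given by $\sigma$.

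For each $a=a^i$, it provides an extension of $\mathcal O(D_a)$ of multidegree zero. This has the form $\mathcal O(D_a-\sum x(v)C_v)$, where the $C_v$ are the components of the special fibre and $\sum x(v)C_v$ is Cartier. Being Cartier means that the slopes $w(h)=(x(v')-x(v))/\ell(h)$ are integers. The extension has degree $a(v)-\operatorname{div}w(v)$ on $C_v$, so (1) holds.

By (b) the trait lifts to $T$. The lift is compatible with the maps to $J^r$ because $J$ is separated. Hence $\sigma_T$ is proper.

Gysin maps commute with proper pushforward, so $0^![T]$ pushes forward to $0^![\overline{\sigma(M_{g,n})}]$. This class does not depend on $T$. ∎

If $n=0$, then $\sigma$ is the zero section and $\mathrm{TC}_g(A)=((-1)^g\lambda_g)^r$, which is tautological. **From now on $n\ge1$.**

## 3. Cheapest flows

Fix $a\in\mathbb Z^n$ of sum zero, a dual graph $\Gamma$, and integer edge lengths $\ell(e)\ge0$. Define
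$$\operatorname{cost}_\ell(u)=\sum_{e}\ell(e)\,\lfloor u(e)^2\rfloor ,$$
where the sum is over unoriented edges. The reason for this choice is the identity
$$\lfloor (t+\tfrac12)^2\rfloor-\lfloor t^2\rfloor=\lceil t\rceil\qquad(t\in\tfrac12\mathbb Z). \tag{2}$$

Since $\Gamma$ is connected, every $\frac12\mathbb Z$-valued function on the vertices with sum zero is a divergence. Call $u$ *$\ell$-optimal* if it has least cost among flows of divergence $a$. Let $o$ be the vertex carrying $p_1$, and put
$$m_\ell(v)=\min\{\operatorname{cost}_\ell(u):\ \operatorname{div}u=a+\tfrac12(\mathbf 1_o-\mathbf 1_v)\}\in\mathbb Z_{\ge0}.$$

If some edges are contracted, the flows of a given divergence on $\Gamma$ restrict *onto* the flows of the induced divergence on the contracted graph. Indeed, one can solve for the missing values on each connected contracted subgraph. In particular, contracting edges of length zero does not change $m_\ell$.

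**Lemma 2.**

1. *A flow $w$ as in (1) is $\ell$-optimal.*
2. *If $u$ is $\ell$-optimal, then for every $h:v\to v'$,*
$$\ell(h)\lfloor u(h)\rfloor\ \le\ m_\ell(v')-m_\ell(v)\ \le\ \ell(h)\lceil u(h)\rceil .$$

*Proof.* Call $x$ a *potential* for a flow $u$ if $x(v')-x(v)\le\ell(h)\lceil u(h)\rceil$ for all $h:v\to v'$. Suppose $x$ is one, and let $u'$ be any flow. Orient each edge so that $u'(h)\ge u(h)$. By (2) and the monotonicity of $\lceil\cdot\rceil$,
$$
\begin{aligned}
\operatorname{cost}_\ell(u')-\operatorname{cost}_\ell(u)
&\ge 2\sum_h (u'-u)(h)\,\ell(h)\lceil u(h)\rceil\\
&\ge 2\sum_{h:v\to v'}(u'-u)(h)\,(x(v')-x(v))\\
&=2\sum_v x(v)\operatorname{div}(u-u')(v).
\end{aligned}\tag{3}
$$
The function $x$ in (1) is a potential for $w$, so (3) proves part 1.

Now let $u$ be optimal, and give each oriented edge $h$ the weight $\ell(h)\lceil u(h)\rceil$. By (2), adding $\frac12$ to $u$ along a path or cycle with distinct edges changes the cost by its total weight. By optimality, such cycles have nonnegative weight. The walk $h\bar h$ has weight $\ell(h)(\lceil u(h)\rceil-\lfloor u(h)\rfloor)\ge0$. Hence every closed walk has nonnegative weight.

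The least weight $x(v)$ of a walk from $o$ to $v$ therefore exists and is attained by a simple path. We have $x(o)=0$, and $x$ is a potential for $u$ by the triangle inequality.

Adding $\frac12$ along a least-weight path gives $m_\ell(v)\le\operatorname{cost}_\ell(u)+x(v)$, and (3) gives the reverse inequality. Thus $m_\ell$ differs from $x$ by a constant and is itself a potential. Apply this to $h$ and $\bar h$. ∎

## 4. Extending the line bundle

At a geometric point of $\overline M_{g,n}$ with dual graph $\Gamma$, let $\tau_e$ be the smoothing parameter of the node $e$. Define
$$I_a=\Big(\prod_e\tau_e^{\lfloor u(e)^2\rfloor}\ :\ u\text{ a flow on }\Gamma\text{ with }\operatorname{div}u=a\Big).$$
Finitely many of these monomials generate. At a nearby point, the dual graph is obtained by contracting the edges whose $\tau_e$ is invertible. By the remark on contractions in §3, these local ideals glue to a monomial ideal $I_a$ on $\overline M_{g,n}$.

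Let $S$ be a model on which $I_a$ becomes invertible, and let $C\to S$ be the pullback of the universal curve. The stack $C$ is normal, with interior $M_{g,n+1}$.

For each component $B$ of $\partial S$, give the dual graph of the geometric generic fibre over $B$ the lengths $\ell_B(e)=\operatorname{ord}_B\tau_e$. Let $V$ be the effective Weil divisor on $C$ whose multiplicity along the component $v$ of this fibre is $m_{\ell_B}(v)$, for every $B$ and $v$. It is well defined because $m_{\ell_B}$ is invariant under automorphisms of the marked metric graph.

Let $\mathcal I=\mathcal O_C(-V)$ be its ideal, and put
$$\pi:C'=\operatorname{Bl}_{\mathcal I}C\longrightarrow S,\qquad L=\mathcal I\mathcal O_{C'}\otimes\mathcal O(D_a).$$

**Proposition 3.** *The ideal $\mathcal I$ is monomial, $\pi$ is a flat family of connected nodal curves of genus $g$, and $L$ has degree zero on the fibres. For every geometric point $s$ of $S$:*

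1. *every nonzero section of $L_s$ vanishes nowhere;*
2. *if $L_s$ has multidegree zero, then $C'=C$ over a neighbourhood of $s$;*
3. *if $s$ is the closed point of an $a$-balanced trait, then $L_s$ has multidegree zero.*

*Proof.* Work étale locally at $s$. Let $\Gamma$ be the dual graph of $C_s$, and let $t_j$ be equations for the boundary components through $s$. Up to units, $\tau_e=\prod_jt_j^{\ell_j(e)}$. The generators of $I_a\mathcal O_S$ are then the monomials $\prod_jt_j^{\operatorname{cost}_{\ell_j}(u)}$.

Since this ideal is principal, one generator divides all the others. That is, **a single flow $u$ is $\ell_j$-optimal for every $j$.** Fix any such $u$.

The generic dual graph over $\{t_j=0\}$ is obtained from $\Gamma$ by contracting the edges with $\ell_j(e)=0$. So at a smooth point of $C_s$ on the component $v$, the ideal $\mathcal I$ is generated by
$$\mu_v=\prod_jt_j^{m_{\ell_j}(v)} .$$

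*The ideal at a node.* Consider a node $h:v\to v'$, with equation $yz=\tau=\prod_j t_j^{\ell_j(h)}$. Here $y$ is the coordinate on the branch at $v$, and $z$ is the coordinate on the branch at $v'$. Put $k=\lfloor u(h)\rfloor$. Lemma 2(2), applied to each $\ell_j$, says that there are monomials $\beta,\gamma$ in the $t_j$, with nonnegative exponents, such that
$$\mu_{v'}=\mu_v\tau^k\beta,\qquad \beta\gamma=\tau,\qquad\text{and }\beta=1\text{ if }u(h)\in\mathbb Z .$$

When $\ell_j(h)>0$, two prime divisors near the node lie over $\{t_j=0\}$. The divisor $\{t_j=z=0\}$ belongs to $v$, and $y$ has order $0$ on it. The divisor $\{t_j=y=0\}$ belongs to $v'$, and $y$ has order $\ell_j(h)$ on it. Comparing multiplicities, $V-\operatorname{div}(\mu_vy^k)$ is the cycle of the subscheme
$$\{y=\beta=0\}=\operatorname{Spec}\,(\mathcal O_S/\beta)[z],$$
which has no embedded components. Therefore
$$\mathcal I=\mu_vy^k\,(y,\beta)=(\mu_vy^{k+1},\ \mu_{v'}z^{-k}).$$
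In particular, $\mathcal I$ is monomial.

*The blowup.* There are three cases. In each we also define an integer flow $w$ on the dual graph $\Gamma'$ of $C'_s$.

* If $\beta=1$, then $\mathcal I$ is generated by $\mu_vy^k=\mu_{v'}z^{-k}$. Put $w(h)=k$.
* If $\gamma=1$, then $\mathcal I$ is generated by $\mu_vy^{k+1}=\mu_{v'}z^{-k-1}$. Put $w(h)=k+1$.
* Otherwise the blowup of $(y,\beta)$ has the two charts $yz'=\beta$ and $y'z=\gamma$, where $y'=y/\beta=1/z'$. It inserts at the node a $\mathbb P^1$ on which $\mathcal I\mathcal O_{C'}$ has degree $1$. At the two new nodes the generators are $\mu_vy^{k+1}$ and $\mu_{v'}z^{-k}$. The edge $h$ is bisected. Put $w=k+1$ on its first half and $w=k$ on its second.

The charts show that $\pi$ is a flat family of connected nodal curves of genus $g$. They also prove part 2, since an inserted line has degree $1$.

*Degrees.* Regard $u$ as a flow on $\Gamma'$, with the same value on both halves of a bisected edge. Its divergence is still $a$, and $|u-w|\le\frac12$ on every edge.

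On an original component $v$, the element $\mu_v$ gives a rational section of $\mathcal I\mathcal O_{C'}$. It has order $-w(h)$ at each branch $h$ starting at $v$, and no other zeros or poles. On an inserted line, $\operatorname{div}w=-1$. Thus $L_s$ has multidegree $\operatorname{div}(u-w)$, and total degree zero.

If $W$ is a union of components that meets the other components in $d$ nodes, it follows that
$$\deg L|_W=\sum_{h\text{ leaving }W}(u-w)(h)\ \le\ d/2. \tag{4}$$

*Part 1.* Take a nonzero section of $L_s$, and let $W$ be the union of the components on which it is not identically zero. The section vanishes at the $d$ nodes, so $d\le\deg L|_W\le d/2$. Hence $d=0$ and $W=C'_s$. Since the total degree is zero, the section has no zeros.

*Part 3.* The trait has lengths $\ell=\sum_j c_j\ell_j$, where $c_j>0$ is the valuation of $t_j$. Let $w_0$ be a flow as in (1). It is $\ell$-optimal by Lemma 2(1), so
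$$\sum_jc_j\big(\operatorname{cost}_{\ell_j}(w_0)-\operatorname{cost}_{\ell_j}(u)\big)\le0 .$$
Every summand is nonnegative, so $w_0$ is $\ell_j$-optimal for every $j$. We may therefore take $u=w_0$ in the computation above. Then $u$ is integral, so $w=u$ and the multidegree is zero. ∎

**Example.** On $\overline M_{1,2}$ take $a=(2,-2)$. At the curve with two components joined by two nodes, the flows $(\frac32,\frac12)$, $(1,1)$ and $(\frac12,\frac32)$ give $I_a=(\tau_1^2,\tau_1\tau_2,\tau_2^2)$. Elsewhere $I_a$ is trivial. So $S$ can be taken to be the blowup of this one point.

## 5. The cycle is a top Chern class

By (S2), choose a model $S$ on which all the ideals $I_{a^i}$ are invertible. Let $\pi_i:C'_i\to S$ and $L_i$ be the curves and line bundles constructed in §4.

**Proposition 4.**
$$\mathrm{TC}_g(A)=\rho_{S*}\prod_{i=1}^rc_g(-R\pi_{i*}L_i).$$

*Proof.* Let $\pi$ be any family of connected nodal curves of genus $g$ with a smooth section $p_1$. Let $L$ be a line bundle of degree zero whose nonzero sections on geometric fibres vanish nowhere.

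Then $L(-p_1)$ has no nonzero sections on fibres. Hence $F=R^1\pi_*L(-p_1)$ is a vector bundle of rank $g$, and its formation commutes with base change. Put $P=p_1^*L$. The sequence
$$0\to L(-p_1)\to L\to L|_{p_1}\to0$$
gives a connecting map $P\to F$, that is, a section $\varepsilon$ of $E=F\otimes P^{-1}$. Moreover,
$$c_g(E)=c_g(F-P)=c_g(-R\pi_*L).$$

After any base change, $\varepsilon$ vanishes exactly when local generators of $P$ lift to sections of $L$. Such a lift vanishes nowhere. So the zero *scheme* of $\varepsilon$ represents the condition that $L$ is pulled back from the base.

Apply this first to the universal line bundle over $J$, which satisfies the hypothesis because it has multidegree zero. The zero scheme is the zero section, of codimension $g$. Taking direct sums, the zero section of $J^r$ is cut out by a regular section of a bundle $\mathcal E$ of rank $rg$. Thus $0^!$ is the localized top Chern class of this section [Fu, §14.1].

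Apply it next to the $L_i$, using Proposition 3(1). We obtain a section of $E_1\oplus\dots\oplus E_r$ on $S$. Its zero scheme lies in the open substack $U\subset S$ where all the $L_i$ have multidegree zero.

By Proposition 3(2), the $L_i$ define a map $\sigma_U:U\to J^r$ extending $\sigma$. Over $U$, the bundle $\bigoplus E_i$ and its section are pulled back from $\mathcal E$ and its section. There are no zeros outside $U$, so $0^![U]$ pushes forward to $\prod_i c_g(E_i)$ on $S$.

Finally, every trait lifts to $S$ by properness. If it is $a^i$-balanced for all $i$, it lands in $U$ by Proposition 3(3). So $U$ satisfies (a) and (b), and Lemma 1 finishes the proof. ∎

## 6. The pushforward is tautological

For a model $X$ of $\overline M_{g,N}$, let $\mathcal D(X)\subset\mathrm{CH}^*(X)$ be the graded subring generated by $\rho_X^*R^*(\overline M_{g,N})$ and the components of $\partial X$.

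**Lemma 5** (cf. [MPS, §5.4]). $\rho_{X*}\mathcal D(X)\subset R^*(\overline M_{g,N})$.

*Proof.* By the projection formula, it suffices to treat monomials in the boundary components.

For any smooth $X$ with normal crossings boundary, let $X^{[k]}$ be the smooth stack of points of $X$ together with $k$ ordered distinct boundary branches through them. Let $\nu_1,\dots,\nu_k$ be the first Chern classes of the normal lines to these branches. Let $\mathcal N(X)$ be the span of the pushforwards to $X$ of polynomials $P(\nu)$ on connected components $Z$ of the $X^{[k]}$, for $k\ge0$.

On a model, $\mathcal N(X)$ contains all monomials in the boundary components, by the self-intersection formula. On $\overline M_{g,N}$ it consists of tautological classes. Indeed, each $Z$ has a finite étale cover by the source of a gluing map, on which $\nu_e=-\psi_h-\psi_{\bar h}$. It therefore suffices to show that a boundary blowup $\tilde X\to X$ pushes $\mathcal N(\tilde X)$ into $\mathcal N(X)$.

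Given $Z\subset X^{[k]}$, let $Q_\alpha$ be the connected components of the preimage of the centre. They are smooth. Let $\tilde Z$ be the blowup of $Z$ along them, with exceptional divisors $G_\alpha=\mathbb P(N_{Q_\alpha/Z})$.

Local coordinates show that, up to reordering branches, the components of the stacks $\tilde X^{[k]}$ are the nonempty $\tilde Z$ and $G_\alpha$. Their normal classes are integer combinations of the $\nu_i$ and the $[G_\alpha]$. So $\mathcal N(\tilde X)$ lies in the span of the pushforwards of classes of two kinds.

* A class $P(\nu)$ on $\tilde Z$. It pushes forward to $P(\nu)$ on $Z$.
* A class $P(\nu)\,c_1(\mathcal O(1))^j$ on $G_\alpha$. It pushes forward to $P(\nu)$ times a Segre class of $N_{Q_\alpha/Z}$ on $Q_\alpha$. Ordering the $c$ branches that cut out $Q_\alpha$ in $Z$ gives a finite étale cover of $Q_\alpha$ by components of $X^{[k+c]}$. On this cover the Segre class is a polynomial in $\nu_{k+1},\dots,\nu_{k+c}$.

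In both cases the image in $X$ lies in $\mathcal N(X)$. ∎

**Proposition 6.** *Let $N\ge n$, let $X$ be a model of $\overline M_{g,N}$, and let $f:X\to S$ be a morphism over the forgetful map. Let $\delta\in\mathcal D(X)$, and let each of $\chi_1,\dots,\chi_k$ be a class of the form $\operatorname{ch}_d(R\pi_{i*}L_i)$. Then*
$$\rho_{X*}\big(\delta\cdot f^*(\chi_1\cdots\chi_k)\big)\in R^*(\overline M_{g,N}).$$

*Proof.* We use induction on $k$, for all $N,X,f,\delta$ at once. The case $k=0$ is Lemma 5. For $k>0$, write $\chi_k=\operatorname{ch}_d(R\pi_*L)$ with $\pi:C'\to S$, dropping the index $i$.

*Adding a marked point.* The map $\rho_X$ is a composite of blowups of monomial ideals. Applying (S2) repeatedly gives a model $Y$ of $\overline M_{g,N+1}$ with a map $\phi:Y\to X$ over the forgetful map $\mathrm{fgt}:\overline M_{g,N+1}\to\overline M_{g,N}$.

Keeping the markings $1,\dots,n,N+1$ gives a map $Y\to\overline M_{g,n+1}$. Together with $f\phi$, it defines a map $Y\to C$. Since $\mathcal I$ is monomial, this lifts to $C'$ after further boundary blowups of $Y$. We obtain a proper birational map
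$$b:Y\to X\times_SC'.$$

The target is a family of nodal curves over $X$, smooth over the interior. Its local equations at nodes are $yz=\text{monomial}$, so its singularities are normal and toric. Let $L_Y$ be the pullback of $L$ to $Y$. Base change for the flat map $\pi$, (S3) and the projection formula give
$$f^*R\pi_*L=R\phi_*L_Y$$
in $K$-theory. By (S4), $f^*\chi_k=\phi_*\delta'$, where $\delta'$ is the part of degree $d+1$ of
$$\operatorname{ch}(L_Y)\operatorname{td}(T_Y-\phi^*T_X).$$
The map $\phi$ need not be flat for this.

*The class $\delta'$ lies in $\mathcal D(Y)$.* The bundle $L_Y$ is trivial on the interior, so $c_1(L_Y)$ is a combination of boundary components.

Boundary blowups preserve logarithmic cotangent bundles under pullback. Hence $\Omega_Y(\log\partial Y)-\phi^*\Omega_X(\log\partial X)$ is the pullback of $\omega_{\mathrm{fgt}}(p_1+\dots+p_N)$, whose first Chern class is $\psi_{N+1}$.

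The residue sequence gives
$$\Omega_Y=\Omega_Y(\log\partial Y)-\sum_{B\subset\partial Y}\big(1-\mathcal O(-B)\big),$$
and likewise on $X$. Boundary components of $X$ pull back to combinations of boundary components of $Y$. So the Todd class is a polynomial in $\psi_{N+1}$ and the boundary components of $Y$, and $\delta'\in\mathcal D(Y)$.

*The induction step.* By (S1) we also have $\phi^*\delta\in\mathcal D(Y)$. The projection formula gives
$$\rho_{X*}\big(\delta\cdot f^*(\chi_1\cdots\chi_k)\big)=\mathrm{fgt}_*\,\rho_{Y*}\big(\delta'\,\phi^*\delta\cdot(f\phi)^*(\chi_1\cdots\chi_{k-1})\big).$$
The right side is tautological by the induction hypothesis and (S1). ∎

**Proof of the Theorem.** Chern classes are rational polynomials in the components of the Chern character. So Proposition 4 writes $\mathrm{TC}_g(A)$ as a linear combination of classes $\rho_{S*}(\chi_1\cdots\chi_k)$. These are tautological by Proposition 6, with $X=S$ and $\delta=1$. ∎
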